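\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,natbib}

\newcommand{\E}{\mathbb E}
\newcommand{\Pw}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\LARGE Genealogies under background selection: effective size, delay
and the coalescent at the threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\emph{AMS subject classification.} {\tt 60J90} (Primary)
{\tt 92D15, 60J80} (Secondary).}
\footnotetext{\emph{Keywords and phrases.} Background selection, Muller's
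ratchet, coalescent, effective population size, Feller diffusion}}

\begin{abstract}
\noindent
A non-recombining population of size $N$, in which mutations of deleterious
effect $s$ arise at rate $U$, is expected to have a neutral genealogy with
effective size $n_0=Ne^{-U/s}$ once $n_0s$ is large. We determine all limits
of the equilibrium genealogy in the Wright--Fisher model as $n_0s\to\infty$.
If $n_0s$ is of order $\log(U/s)$, the limit is a coalescent driven by a
Feller diffusion with delayed feedback, in which all remaining lines collapse
at a click of Muller's ratchet. Below this threshold the genealogy is
star-shaped with uniformly distributed height. Kingman's coalescent arises
only above it.
\end{abstract}

\section{Introduction}

Take a population of $N$ haploid individuals reproducing without
recombination. Each newborn acquires a Poisson number of mutations with mean
$U$, and each mutation multiplies fitness by $1-s$. In an infinite population
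the number of mutations per individual settles at a Poisson law with mean
$\theta=U/s$ \citep{Haigh}, so the best class should have about
$n_0=Ne^{-\theta}$ members. Since all other individuals descend from this
class, \cite{CMC} argued that genealogies are those of a neutral population
of size $n_0$; see also \cite{HK}. This effect is called background
selection, and it is a standard explanation for low diversity in regions of
low recombination. In a finite population, however, the best class fluctuates
and is eventually lost, which is a click of Muller's ratchet. We ask when the
formula $N_e=n_0$ is correct, and what replaces Kingman's coalescent where it
starts to fail.

\noindent
These questions have been studied by approximation and simulation.
\cite{GNC} and \cite{WNPD} use a coalescent structured by fitness classes of
fixed sizes, and \cite{ND} reduce it to a time-dependent effective size
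$N\exp(-\theta(1-e^{-st})^2)$. The usual condition of validity is $n_0s\gg1$
\citep{NH,GWND}. For frequent clicks, \cite{NH} predict the
Bolthausen--Sznitman coalescent, and \cite{GWND} connect the regimes by a
patching method. The time $\log(\theta)/s$ appears as a relaxation time in
\cite{Haigh} and \cite{EPW}. That the population follows its best class with
this delay was observed by \cite{NS} and underlies the frequency spectra of
\cite{CGD}. Rigorous work has concentrated on the evolution forwards in time.
For the diffusion model it covers the finiteness of click times \citep{AP},
a small noise approximation \citep{HPW}, and the existence of the click rate
and of a stationary distribution \citep{Rate}. Click times under tournament
selection are treated by \cite{ISW}. We know of no published limit theorem
for the genealogy with $\theta\to\infty$.

We describe the equilibrium genealogy in the whole range $n_0s\to\infty$. It
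depends on the ratio of $n_0$ to the delay. If this ratio has a finite limit,
Theorem~\ref{thm:main} gives a one-parameter family of limiting coalescents.
None of them is a deterministic time change of Kingman's coalescent. Together
with Theorem~\ref{thm:king}, this shows that, for $\theta$ bounded away from
$0$, the formula $N_e=n_0$ holds if and only if
$n_0s/\log(2+\theta)\to\infty$.

\noindent
Our proofs use generating functions. After normalisation, one generation of
selection and mutation multiplies the argument of the generating function by
$p=1-s$. The infinite population was solved in this way by \cite{MBF} and
\cite{EPW}, and \cite{HP} use such jumps of the argument as a duality for
branching processes under binomial thinning. Here the identity yields
martingales for the finite population whose fluctuations are all governed by
one random clock. It also yields a Lyapunov function that controls the
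equilibrium.

~

\noindent
Section~\ref{S:res} contains the model and the results. The martingales and
the Lyapunov function are developed in Section~\ref{S:gf}, and both theorems
are proved in Section~\ref{S:gen}. Three standard facts are recalled in
Appendix~\ref{S:app}.

\section{Results}\label{S:res}

\subsection{Haigh's Model}

\begin{definition}
Let $N\ge2$, $s\in(0,\frac12]$, $U>0$ and $p=1-s$. Individual
$i\in\{1,\dots,N\}$ of generation $t$ has an integer \emph{load} $K_t(i)$.
Independently, each individual of generation $t+1$ chooses parent $i$ with
probability proportional to $p^{K_t(i)}$ and adds an independent
Poisson$(U)$ variable to the load of that parent. We write
$J_t=\min_iK_t(i)$. The individuals with load $J_t$ form the \emph{best
class}, whose size is $m_t$. There is a \emph{click} at time $t$ if
$J_t>J_{t-1}$.
\end{definition}

\begin{remark}\label{rem:stat}
From any state, with probability at least $(Ne^U)^{-N}$ all individuals choose
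the same best parent and do not mutate. So the relative loads
$(K_t(i)-J_t)_i$ have a unique stationary law. Under it $\max_iK_t(i)-J_t$ is
integrable, being at most the number of mutations since the last such event.
We use the stationary version with $t\in\mathbb Z$, normalised by $J_0=0$.
The speed of the ratchet is $v=\E[J_1]$.
\end{remark}

\noindent
The parameters $s$ and $U$ may depend on $N$, and we assume throughout that
$\sup_NU<\infty$. All limits are taken as $N\to\infty$. Put
\[
 \theta=\frac Us,\qquad n_0=Ne^{-\theta},\qquad a=\log\frac1p,\qquad
 \tau=\Big\lceil\frac{\log(2+\theta)}a\Big\rceil,\qquad
 \kappa_N=\frac{n_0}\tau.
\]
Since $s\le a\le\min\{2s,\log2\}$, we have
\begin{equation}\label{eq:tau}
 p^\tau\le\frac1{2+\theta}\le2p^\tau,\qquad
 \frac{\log(2+\theta)}{2s}\le\tau\le\frac{2\log(2+\theta)}s.
\end{equation}
Sample $n$ distinct individuals uniformly from one generation, with $n$ fixed.
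Their genealogy is the array $(T_{ij})_{i<j\le n}$, where $T_{ij}$ is the
number of generations back to the most recent common ancestor of $i$ and $j$.
Let $(\widetilde T_{ij})$ be the corresponding array for the coalescent of
\cite{King}, in which each pair of lines merges at rate $1$.

\subsection{The Coalescent at the Threshold}

\begin{definition}\label{def:coal}
Let $Z$ be the Feller diffusion $dZ=\sqrt Z\,dB$ with $Z(0)=1$. For
$\kappa\in(0,\infty)$ define $\Gamma$, successively on
$[0,1],[1,2],\dots$, by
\begin{equation}\label{eq:Gamma}
 \kappa\,\Gamma(t)=\int_0^{(t-1)^+}Z(\Gamma(u))\,du,
\end{equation}
and let $\zeta=\inf\{t:Z(\Gamma(t))=0\}$. For $\kappa=0$ let $\zeta=1$ and
$\Gamma=0$ on $[0,1)$. For $t<\zeta$ put
\[
 \Lambda(t)=\int_0^{\Gamma(t)}\frac{dx}{Z(x)}.
\]
Let $(\widehat\Lambda,V)$ be independent of $(\widetilde T_{ij})$, with law
given by
$\E[f(\widehat\Lambda,V)]=\E[\int_0^\zeta f(\Lambda,t)\,dt]/\E[\zeta]$.
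The \emph{ratchet coalescent with parameter $\kappa$} is the array
\[
 T^\kappa_{ij}=1+\inf\big\{r\in[0,V]:\
 \widehat\Lambda(V)-\widehat\Lambda(V-r)\ge\widetilde T_{ij}\big\},
 \qquad\inf\emptyset:=V.
\]
\end{definition}

\begin{theorem}[Genealogy at and below the threshold]\label{thm:main}
Suppose that $n_0s\to\infty$ and $\kappa_N\to\kappa\in[0,\infty)$. Then
$\E[\zeta]<\infty$, and for every $n$
\[
 (T_{ij}/\tau)_{i<j\le n}\Longrightarrow(T^\kappa_{ij})_{i<j\le n}.
\]
In particular, for $\kappa=0$ all lines merge at one time, which is uniformly
distributed on $[1,2]$.
\end{theorem}

\begin{remark}\
\begin{enumerate}
\item In units of $\tau$, the time between two clicks is $\zeta$. The sampled
lines need time $1$ to reach the best class and do not merge on the way. They
arrive there at distance $V$ from the preceding click. They then merge in
pairs at a random rate, and those that are left merge all at once at that
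click.
\item Since $\Lambda=0$ on $[0,1)$, the genealogy is a star for all $n$ on
the event $\{V<1\}$. This event has probability $1/\E[\zeta]$, and given it
the height is uniform on $[1,2]$. No deterministic time-dependent effective
size produces this.
\item Every $\kappa$ occurs. Take $s=N^{-1/2}$ and choose $U$ such that
$n_0s=\kappa\log\log N+\sqrt{\log\log N}$.
\end{enumerate}
\end{remark}

\subsection{The Effective Population Size}

\begin{theorem}\label{thm:king}\
\begin{enumerate}
\item If $\kappa_N\to\infty$, then
$(T_{ij}/n_0)\Longrightarrow(\widetilde T_{ij})$ for every $n$.
\item If $\inf_N\theta>0$ and $\sup_Nn_0s<\infty$, this convergence fails for
all large $n$.
\end{enumerate}
\end{theorem}

\noindent
Following \cite{SKKLN}, call a sequence $N_e$ an \emph{effective size} if
$(T_{ij}/N_e)\Longrightarrow(\widetilde T_{ij})$ for every $n$.

\begin{corollary}
Let $\inf_N\theta>0$. Then $Ne^{-U/s}$ is an effective size if and only if
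\begin{equation}\label{eq:crit}
 \frac{Nse^{-U/s}}{\log(2+U/s)}\longrightarrow\infty.
\end{equation}
If $n_0s\to\infty$ but \eqref{eq:crit} fails, no effective size exists.
\end{corollary}

\begin{proof}
By \eqref{eq:tau}, condition \eqref{eq:crit} means $\kappa_N\to\infty$, which
suffices by Theorem~\ref{thm:king}.1. Otherwise there is a subsequence to
which Theorem~\ref{thm:king}.2 or Theorem~\ref{thm:main} applies. In the
latter case $T_{12}/\tau$ has a limit in $[1,\infty)$, so no rescaling of
$T_{12}$ has an exponential limit.
\end{proof}

\noindent
Our results concern convergence in distribution. We do not prove convergence
of moments, and we do not identify the limits for bounded $n_0s$.

\section{Generating Functions and the Best Class}\label{S:gf}

Let $\cF_t$ be the history up to generation $t$, and let $\Pw_0$ and $\E_0$
be conditional on $\cF_0$. Constants $C$ do not depend on $N$ or on the state
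and may change from line to line. ``With high probability'' (whp) means with
probability tending to $1$. Times such as $t\tau$ are rounded down.

\subsection{Martingales}

For $t\ge0$ and $z\in[0,1]$ define, with $0^0=1$,
\[
 P_t(z)=\sum_{i=1}^Nz^{K_t(i)},\qquad
 w_t=\prod_{u=0}^{t-1}\frac{e^UP_u(p)}N,\qquad
 Y_t(z)=w_te^{-\theta z}P_t(z),\qquad A_t=\sum_{u=1}^tw_u.
\]
Then $w_{t+1}$ is $\cF_t$-measurable and $Y_t(1)=n_0w_t$. We call $A$ the
\emph{clock}. Let $M_t=Y_t(0)$ and $L_t$ be $w_t$ times the number of
individuals with load $0$ and $1$, respectively. The next click occurs at
$\sigma=\min\{t:M_t=0\}$, and $M_t=w_tm_t$ for $t<\sigma$.

\begin{lemma}\label{lem:dual}
We have
\[
 \E[Y_{t+1}(z)|\cF_t]=Y_t(pz),\qquad \E[L_{t+1}|\cF_t]=pL_t+UM_t.
\]
Hence $M$ and $(Y_t(p^{u-t}))_{t\le u}$ are martingales. The first identity
remains true for $t\ge t_0$ if $Y_t$ counts only the descendants of an
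$\cF_{t_0}$-measurable subset of generation $t_0$, with $w$ unchanged.
\end{lemma}

\begin{proof}
Individual $i$ contributes $Ne^{U(z-1)}(pz)^{K_t(i)}/P_t(p)$ to
$\E[P_{t+1}(z)|\cF_t]$. The first identity follows from $\theta-U=\theta p$,
and the second by taking the coefficient of $z$.
\end{proof}

\noindent
Write $\rho(z)=Y_0(z)/m_0$, $G(r)=e^{-\theta p^r}$ and
\[
 S_R=\E_0[A_R]=\frac{m_0}{n_0}\sum_{r=1}^R\rho(p^r),\qquad
 h_R=\frac1{n_0}\sum_{r=1}^RG(r)\le\frac R{n_0}.
\]
As $(P_0(z)-m_0)/z$ is non-decreasing, \eqref{eq:tau} gives
\begin{equation}\label{eq:rho}
 1-p^{u-\tau}\le G(u)\le\rho(p^u)\le1+e\,p^{u-r}\rho(p^r)
 \qquad(\tau\le r\le u).
\end{equation}
Call a non-negative martingale $(D_t)_{t\le R}$ an \emph{$h$-martingale} if,
given $\cF_t$, the variable $D_{t+1}$ is a non-negative constant plus a sum of
$N$ iid variables in $[0,hw_{t+1}]$. Thus $M$ and $Y_t(p^{R-t})$ are
$1$-martingales, and
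\begin{equation}\label{eq:clockmart}
 \E[A_R|\cF_t]=A_t+\frac1{n_0}\sum_{r=1}^{R-t}Y_t(p^r)
\end{equation}
is an $h_R$-martingale. In the next three lemmas, $\alpha,\gamma>0$ are
$\cF_0$-measurable.

\begin{lemma}\label{lem:h}
Let $D$ be an $h$-martingale and $\chi=R\wedge\min\{t:A_{t+1}>\alpha\}$. Then
\[
 \E_0[(D_\chi-D_0)^2]\le h\alpha D_0,\qquad
 \Pw_0\Big(\min_{t\le\chi}D_t\le\tfrac12D_0\Big)
 \le\exp\Big(-\frac{D_0}{12h\alpha}\Big).
\]
Moreover, $\Pw_0(A_R>\alpha)\le4h_RS_R/\alpha$ if $\alpha\ge2S_R$.
\end{lemma}

\begin{proof}
The conditional variance of $D_{t+1}$ is at most $hw_{t+1}D_t$, and optional
stopping gives
\begin{equation}\label{eq:stop}
 \E_0\Big[\sum_{t<\chi}w_{t+1}D_t\Big]=\E_0[A_\chi D_\chi]\le\alpha D_0.
\end{equation}
This proves the first bound. Convexity and $1-e^{-x}\ge x/(1+x)$ yield
$\E[e^{-D_{t+1}/y}|\cF_t]\le e^{-D_t/(y+hw_{t+1})}$ for $\cF_t$-measurable
$y>0$. So $\exp(-D_t/(h(4\alpha-A_t)))$ is a supermartingale up to $\chi$. It
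starts at $e^{-D_0/(4h\alpha)}$ and is at least $e^{-D_0/(6h\alpha)}$ when
$D_t\le D_0/2$, which proves the second bound. For the last claim take $D$
from \eqref{eq:clockmart}. If $A_R>\alpha$, then
$D_\chi\ge A_{\chi+1}>\alpha$, and Chebyshev's inequality applies.
\end{proof}

\begin{lemma}[Ancestors]\label{lem:anc}
Let $0\le t_0<u$, sample two individuals from generation $u$, and let
\[
 E=\Big\{Y_u(1)\ge\gamma,\ \sum_{t=t_0}^uw_tG(u-t)\le\alpha\Big\}.
\]
Then
\begin{align*}
 \Pw_0(E,\text{ both have the same ancestor at time }t_0)
 &\le\alpha m_0\rho(p^u)/\gamma^2,\\
 \Pw_0(E,\text{ the first has an ancestor of positive load at time }t_0)
 &\le m_0\big(\rho(p^u)-G(u-t_0)\big)/\gamma.
\end{align*}
\end{lemma}

\begin{proof}
Split $D_t=Y_t(p^{u-t})=\sum_iD^i_t$ according to the ancestor $i$ at time
$t_0$. Family $i$ has frequency $D^i_u/Y_u(1)$ at time $u$. The $D^i$ are
martingales with $D^i_{t_0}\le w_{t_0}G(u-t_0)$ and conditional variances at
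most $w_{t+1}G(u-t-1)D^i_t$. Stopping before the sum in $E$ exceeds $\alpha$,
we get $\E_0[\1_E\sum_i(D^i_u)^2]\le\alpha D_0$ as in \eqref{eq:stop}. This
gives the first bound. The families whose founders have positive load
contribute $\E_0[D_{t_0}-G(u-t_0)M_{t_0}]$ to $\E_0[D_u]$, which gives the
second.
\end{proof}

\begin{lemma}[Extinction]\label{lem:ext}
For $R\ge1$,
\begin{align}
 \Pw_0(M_t>0\text{ and }A_t\ge2\alpha\text{ for some }t\le R)
 &\le1-e^{-4m_0/\alpha}+\frac{2Rm_0}{N\alpha},\label{eq:ext}\\
 \Pw_0(\sigma\le R)&\ge e^{-16m_0/S_R}-2h_R-\frac{8Rm_0}{NS_R}.
 \label{eq:doom}
\end{align}
\end{lemma}

\begin{proof}
Given $\cF_t$, the variable $M_{t+1}/w_{t+1}$ is binomial with parameters $N$
and $q_t=M_t/(Nw_{t+1})$. Put $A'_t=\sum_{u<t}w_{u+1}\1_{\{q_u\le1/2\}}$.
Then $\E_0[A_R-A'_R]\le2Rm_0/N$.

Comparing derivatives shows that
$-2\log\frac{1+e^{-x}}2\le\frac{4x}{4+x}$ for $x\ge0$. For $q_t\le\frac12$,
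$y>0$ and $x=w_{t+1}/y$, concavity of the logarithm therefore gives
\[
 \E[e^{-M_{t+1}/y}|\cF_t]=\big(1-q_t(1-e^{-x})\big)^N
 \ge\Big(\frac{1+e^{-x}}2\Big)^{2Nq_t}
 \ge\exp\Big(-\frac{M_t}{y+w_{t+1}/4}\Big).
\]
This extends to $y=0$ if we read $e^{-M/0}$ as $\1_{\{M=0\}}$. Using Jensen's
inequality when $q_t>\frac12$, we see that $\exp(-4M_t/(\alpha-A'_t)^+)$ is a
submartingale. It is at most $1$ and vanishes when $M_t>0$ and
$A'_t\ge\alpha$. Optional stopping and Markov's inequality for $A_R-A'_R$
prove \eqref{eq:ext}.

Lemma~\ref{lem:h}, applied to \eqref{eq:clockmart} with $\alpha=S_R/2$, gives
$\Pw_0(A_R\le S_R/2)\le2h_R$. Now \eqref{eq:ext} with $\alpha=S_R/4$ proves
\eqref{eq:doom}.
\end{proof}

\subsection{A Lyapunov Function}

For a probability measure $\mu$ on $\mathbb Z$ and a level $k\in\mathbb Z$,
let $\mu_k=\mu((-\infty,k])$ and
\[
 \rho^\mu_k(z)=\frac{e^{-\theta z}}{\mu_k}\sum_l\mu(l)z^{(l-k)^+},\qquad
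 \Phi_k(\mu)=\frac1\tau\sum_{r\ge1}e^{r/\tau}
 \big((\rho^\mu_k(p^r)-1)^+\big)^6,
\]
with $\Phi_k(\mu)=\infty$ if $\mu_k=0$. So $\Phi_k$ measures the excess over a
Poisson profile after all loads up to $k$ have been lumped together. Let
$\varphi_k(t)=\Phi_k(\mu)\wedge1$, where $\mu$ is the empirical law of the
loads at time $t$. Let $c_k(t)$ be the expected number of individuals with
load at most $k$ at time $t+1$, given $\cF_t$.

\begin{proposition}\label{prop:lyap}
There is $C$ such that, with $b=n_0(1\wedge\kappa_N)/C$ and
$F(x)=C(\tau^2x^{-3}+\tau x^{-2})$,
\begin{equation}\label{eq:lyap}
 \sum_{k\ge j}\E_0[\varphi_k(1)-\varphi_k(0)]\le F(b\vee c_j(0))
 \qquad(j\ge0).
\end{equation}
Consequently,
\begin{equation}\label{eq:v}
 v\le C(\kappa_N^{-2}+\kappa_N^{-6})/\tau.
\end{equation}
\end{proposition}

\begin{proof}
Let $\mu$ be the empirical law at time $0$ and $\nu$ the law of the load of
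one offspring, so that $c_k:=c_k(0)=N\nu_k$. Fix $k\ge0$ and write
$x_r=(\rho^\mu_k(p^r)-1)^+$ and $y_r=(\rho^\nu_k(p^r)-1)^+$.

\medskip\noindent\emph{Step 1: Selection and mutation.}
Let $\xi$ be Poisson$(U)$ and $d\ge0$. From
$\Pw(\xi=d+i)\le\Pw(\xi=d)U^i/i!$ we get
$\E[z^{(\xi-d)^+}]\le\Pw(\xi\le d)e^{Uz}$, with equality at $z=0$. Put
\[
 \gamma_d=p^{-d}e^U\Pw(\xi\le d)\ge p^{-d},\qquad
 \Sigma=\sum_{d\ge0}\mu(k-d)\gamma_d,\qquad\lambda_k=\mu_k/\Sigma\le1.
\]
Summing over the load of the parent,
\[
 \rho^\nu_k(z)\le e^{-\theta pz}\Big(1+\frac1\Sigma\sum_{l>k}\mu(l)(pz)^{l-k}\Big)
 =\lambda_k\rho^\mu_k(pz)+(1-\lambda_k)e^{-\theta pz}.
\]
Hence $y_r\le\lambda_kx_{r+1}$. With $\beta_k=1/\tau+1-\lambda_k\le2$ and
$\rho^\nu_k(1)=n_0/c_k$, it follows that
\begin{equation}\label{eq:det}
 \Phi_k(\mu)\ge(1+\beta_k)\Phi_k(\nu)+x_1^6/\tau,\qquad x_1\ge n_0/c_k-1.
\end{equation}
If $\nu_{k-i}\ge\nu_k/2$, the terms with $d\ge i$ make up at least half of
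$\Sigma$, because no offspring has smaller load than its parent. In that case
\begin{equation}\label{eq:plateau}
 \beta_k\ge1/\tau+(1-p^i)/2.
\end{equation}

\medskip\noindent\emph{Step 2: Sampling.}
Assume that $\Phi_k(\mu)<1$ and $c:=c_k\ge1$, and fix $z=p^r$. Let $Q$ be the
number of offspring with load at most $k$, and let
$W=\sum_iz^{K_1(i)-k}\1_{\{K_1(i)>k\}}$ and $\delta=\E_0[W]/c$. On
$E=\{Q\ge c/2\}$ the value of $\rho_k(z)$ at time $1$ is
$\rho^\nu_k(z)+\Delta$, where
\[
 \Delta=e^{-\theta z}\,\frac{W-\delta Q}Q\,\1_E.
\]
The variable $W-\delta Q$ is a sum of $N$ centred iid terms. For $l\ge2$ their
$l$th absolute moments add up to at most
$c(z^{l-1}\delta+\delta^l)\le c(z+\delta)^l$. With $g_r=p^{(r-\tau)^+}$ we
have
\[
 f:=e^{-\theta z}(z+\delta)=ze^{-\theta z}+\rho^\nu_k(z)-e^{-\theta z}
 \le y_r+2g_r.
\]
Also $|\1_E/Q-1/c|\le2|Q-c|/c^2$. The inequalities of Cauchy--Schwarz and
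Rosenthal now give
\[
 |\E_0[\Delta]|\le2f/c,\qquad\E_0[\Delta^2]\le4f^2/c,\qquad
 \E_0[\Delta^6]\le Cf^6/c^3.
\]
By Taylor's formula,
\[
 \E_0\big[\big((\rho^\nu_k(z)+\Delta-1)^+\big)^6\big]
 \le y_r^6+\frac Cc(y_r^6+y_r^4g_r^2)+\frac C{c^3}g_r^6.
\]
We sum this with weights $e^{r/\tau}/\tau$. Note that
$\sum_re^{r/\tau}g_r^6\le C\tau$ since $1/\tau\le2a$, that
$\Pw_0(E^c)\le e^{-c/8}$, and that $\Psi:=\Phi_k(\nu)<1$. H\"older's
inequality gives $\E_0[\varphi_k(1)]\le\Psi+C\Psi^{2/3}/c+C/c^3$. Using
\eqref{eq:det} and maximising $C\Psi^{2/3}/c-\beta_k\Psi$ over $\Psi$,
\begin{equation}\label{eq:drift}
 \E_0[\varphi_k(1)-\varphi_k(0)]\le\frac C{c_k^3\beta_k^2}-\frac{x_1^6}\tau.
\end{equation}
For $c_k<1$ this holds as well, because $\varphi_k(1)\le1$.

\medskip\noindent\emph{Step 3: Summing over levels.}
Levels with $\Phi_k(\mu)\ge1$ have non-positive drift. So do levels with
$c_k\le b$, if the constant in $b$ is large. Indeed, they have
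$x_1\ge n_0/(2c_k)$, so \eqref{eq:drift} is at most
$C\tau^2c_k^{-3}-n_0^6/(64\tau c_k^6)\le0$.

Next, $\varphi_k(1)=0$ unless some offspring has load above $k$. Since
$\sum_l\nu(l)p^{-l}\le Ne^U$, this has probability at most $N^2e^Up^k$. So the
levels $k>k^*:=4\log(N)/a$ contribute at most $C\tau/N^2$, which is admissible
as $b\vee c_j\le N$.

Let $k\le k^*$. If a parent has load at most $k$ with probability above
$\frac12$, then $c_k\ge Ne^{-U}/2$. Otherwise $P_0(p)\le2Np^k$, so
$c_k\ge Ne^{-U}/P_0(p)\ge e^{-U}p^{-k}/2$. In both cases $c_k\ge p^{-k/4}/C$.
Thus the levels $k\le k^*$ with $c_k\in[x,2x)$ form an interval with at most
$C\tau\log(2+x)$ members. Its $i$th member, counted from $0$, satisfies
\eqref{eq:plateau}. By \eqref{eq:drift}, their positive drifts add up to at
most
\[
 Cx^{-3}\Big(\tau^2+\sum_{i\ge1}(si)^{-2}+\tau\log(2+x)\Big)
 \le C(\tau^2x^{-3}+\tau x^{-2}).
\]
Summing over $x=2^l(b\vee c_j)$, $l\ge0$, proves \eqref{eq:lyap}.

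Finally, $\sum_{k\ge0}\varphi_k(t)=J_t+\sum_{k\ge J_t}\varphi_k(t)$. The last
sum is stationary, and integrable by Remark~\ref{rem:stat}. So
\eqref{eq:lyap} with $j=0$ gives $v\le F(b)$, which implies \eqref{eq:v}.
\end{proof}

\section{Genealogies}\label{S:gen}

We will condition on the loads in all generations. Then the parents are
independent, and an individual with load $l$ at time $t+1$ has parent $i$ with
probability proportional to $p^{K_t(i)}\Pw(\xi=l-K_t(i))$, where $\xi$ is
Poisson$(U)$. In particular, between clicks the members of the best class
choose their parents uniformly in the best class, so that
Lemma~\ref{lem:A1} applies to them.

\subsection{Preparation: The Population between Two Clicks}

In this subsection and the next, the assumptions of Theorem~\ref{thm:main}
hold. By \eqref{eq:tau} they imply that $\theta\to\infty$, $\tau/N\to0$ and,
for large $N$,
\[
 \tau\ge\theta/C,\qquad1/C\le\tau/n_0\le\log\theta.
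\]
In particular, $v\le F(b)\le C(\log\theta)^6/\tau$.

\begin{lemma}\label{lem:tail}
For large $N$ and every initial state, $\Pw_0(\sigma>t\tau)\le Ce^{-t/C}$ for
all $t\ge0$.
\end{lemma}

\begin{proof}
It suffices to bound $\Pw_0(\sigma\le2\tau)$ from below. For
$R\le\frac45\tau$ we have $h_R\to0$. So, for fixed $\delta>0$,
\eqref{eq:doom} shows that
\begin{equation}\label{eq:quick}
 S_R\ge\delta m_0\quad\Longrightarrow\quad
 \Pw_0(\sigma\le R)\ge e^{-16/\delta}-o(1).
\end{equation}
We may therefore assume that $S_{\tau/2}<\delta m_0$. The process
$D_t=n_0^{-1}\sum_{\tau<u\le5\tau/4}Y_t(p^{u-t})$, $t\le\tau/2$, is a
$(1/\kappa_N)$-martingale with $D_0\ge m_0/(12\kappa_N)$. Apply
Lemma~\ref{lem:h} with $\alpha=\sqrt\delta\,m_0$, and Markov's inequality to
$A_{\tau/2}$ and $M_{\tau/2}$. For small $\delta$, with probability at least
$\frac14$ we have $D_{\tau/2}\ge D_0/2$ and $M_{\tau/2}\le2m_0$. Then either a
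click has occurred, or the state at time $\tau/2$ satisfies the hypothesis of
\eqref{eq:quick} with $R=\frac45\tau$ and $1/(48\sup_N\kappa_N)$ in place of
$\delta$.
\end{proof}

\noindent
Let $\Pw^*$ be the stationary law conditioned on a click at time $0$. We will
show that the following two properties hold in $\Pw^*$-probability:
\begin{align}
 \sum_{r\ge1}(\rho(p^r)-1)^+&=o(n_0),\tag{R1}\label{R1}\\
 \sum_{1\le r\le t\tau}\rho(p^r)&=o(n_0)\quad\text{for every }t<1.
 \tag{R2}\label{R2}
\end{align}

\begin{lemma}\label{lem:R1}
Property \eqref{R1} holds in $\Pw^*$-probability.
\end{lemma}

\begin{proof}
We first show that in equilibrium
\begin{equation}\label{eq:feed}
 \Pw\big(c_1(0)\le\theta^{1/2}\tau\big)\le\theta^{-1/C}.
\end{equation}
Call an event negligible if its probability is at most $\theta^{-1/C}$. Let
$R=\lfloor\tau\theta^{-1/8}\rfloor$ and $\eta=256/\log\theta$. Then $sR\to0$,
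$UR\ge\theta^{7/8}/C$ and $\Pw(\sigma\le R)\le vR\le\theta^{-1/8+o(1)}$. On
$\{S_R\ge\eta m_0\}$, the bound \eqref{eq:doom} gives
$\Pw_0(\sigma\le R)\ge\frac12\theta^{-1/16}$. So $\{S_R\ge\eta m_0\}$ is
negligible, and by Lemma~\ref{lem:h} so is $\{A_R>2\eta m_0\}$.

For $R/2\le u<R$, the process
\[
 \E[L_u|\cF_t]=p^{u-t}L_t+\theta(1-p^{u-t})M_t
\]
is a $(1+UR)$-martingale starting above $URm_0/3$. By Lemma~\ref{lem:h} with
$\alpha=2\eta m_0$, the event $\{L_u\le URm_0/6\}$ is negligible. By Markov's
inequality, $\{w_{u+1}>\theta^{1/8}m_0/R\}$ is negligible on average over
these $u$, hence for one of them. For this $u$, outside a negligible event,
$J_u=0$ and
\[
 c_1(u)\ge pL_u/w_{u+1}\ge UR^2\theta^{-1/8}/12>\theta^{1/2}\tau.
\]
Stationarity proves \eqref{eq:feed}.

The sum $\sum_{k>J_t}\varphi_k(t)$ is stationary and integrable. Its first
increment equals
$\sum_{k\ge1}(\varphi_k(1)-\varphi_k(0))-\sum_{k=1}^{J_1}\varphi_k(1)$. By
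\eqref{eq:lyap} and \eqref{eq:feed},
\[
 \E[\varphi_{J_1}(1);J_1>0]\le\theta^{-1/C}F(b)+F(\theta^{1/2}\tau)
 \le\theta^{-1/C}/\tau.
\]
A click at a given time has probability $1/\E^*[\sigma]\ge1/(C\tau)$, by
Lemmas~\ref{lem:tail} and~\ref{lem:A2}. Hence
$\E^*[\varphi_0(0)]\le\theta^{-1/C}$. On $\{\varphi_0(0)<1\}$, H\"older's
inequality bounds the sum in \eqref{R1} by $C\tau\varphi_0(0)^{1/6}$. Since
$\tau\le n_0\log\theta$, the claim follows.
\end{proof}

\noindent
In the next two lemmas the initial states are deterministic and satisfy
\eqref{R1}. By Lemma~\ref{lem:tail} we may work up to a time $T\tau$ with $T$
large and fixed. Put
\[
 \Gamma^N(t)=A_{t\tau}/m_0,\qquad
 Z^N(x)=M_t/m_0\quad\text{for }A_t\le xm_0<A_{t+1},
\]
and continue $Z^N$ beyond $\Gamma^N(T)$ as a Feller diffusion. For
$\eta\in[0,1)$ let $\sigma_\eta=\min\{t:M_t\le\eta m_0\}$, and let $H_\eta$ be
the time at which $Z$ hits $\eta$. By \eqref{R1} there is $r_0$ with
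\begin{equation}\label{eq:r0}
 \tau\le r_0\le\tau+o(n_0),\qquad\rho(p^{r_0})\le2.
\end{equation}
So \eqref{eq:rho} gives $\rho(p^u)\to1$ uniformly in $u\ge(1+\eps)\tau$, for
each $\eps>0$.

\begin{lemma}\label{lem:cycle}\
\begin{enumerate}
\item $Z^N\Longrightarrow Z$. Moreover, $M^*:=\max_tM_t=O_\Pw(m_0)$ and,
uniformly in $t\le u\le T\tau$,
\begin{equation}\label{eq:lip}
 A_u-A_t\le(u-t)M^*/n_0+o_\Pw(m_0).
\end{equation}
\item For every $\eps>0$,
$\lim_{\eta\downarrow0}\limsup_N\Pw(\sigma-\sigma_\eta>\eps\tau)=0$.
\item If \eqref{R2} holds too, then
$(Z^N,\Gamma^N,\sigma/\tau)\Longrightarrow(Z,\Gamma,\zeta)$. Here $\Gamma^N$
converges locally uniformly on $[0,\infty)$ if $\kappa>0$, and on $[0,1)$ if
$\kappa=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{1.} Doob's inequality bounds $M^*$. Split each increment of the
martingale $Y_t(p^{u-t})$ into the centred contributions of offspring with
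load $0$ and with positive load. This gives
\begin{equation}\label{eq:rep}
 Y_u(1)=m_0\rho(p^u)+\sum_{t=1}^uG(u-t)(M_t-M_{t-1})+X_u.
\end{equation}
Since $ze^{-\theta z}\le1/\theta$, the increments making up $X_u$ have
conditional variances at most $w_{t+1}Y_t(p^{u-t})/\theta$. By \eqref{R1},
$\E[A_{T\tau}]=O(m_0\log\theta)$, so $A_{T\tau}\le\theta^{1/4}m_0$ whp. On this
event, \eqref{eq:stop} bounds the second moment of $X_u$ by
$\theta^{-3/4}m_0^2\rho(p^u)$. Therefore
\begin{equation}\label{eq:X}
 X_u=O_\Pw\big(\theta^{-3/8}m_0\rho(p^u)^{1/2}\big),\qquad
 \sum_{u\le T\tau}|X_u|=o_\Pw(n_0m_0).
\end{equation}
Let $\pi$ be the law on $\{0,1,\dots\}$ with distribution function $G$. It
gives mass $1-o(1)$ to $[(1-\eps)\tau,(1+\eps)\tau]$ for each $\eps>0$.
Summation by parts turns \eqref{eq:rep} into
\begin{equation}\label{eq:delay}
 n_0w_u=Y_u(1)=m_0(\rho(p^u)-1)+\sum_{r\ge0}\pi(r)M_{(u-r)^+}+X_u.
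\end{equation}
With \eqref{R1} and \eqref{eq:X}, this proves \eqref{eq:lip}. In particular
$\max_{u\le T\tau}w_u=o_\Pw(m_0)$.

The conditional variance of $M_{t+1}$ is $w_{t+1}M_t-M_t^2/N$, and its centred
fourth moment is at most $C(w_{t+1}^2M_t^2+w_{t+1}^3M_t)$. As $w$ is
predictable, we may pass to the Feller diffusion before $w/m_0$ exceeds a
suitable null sequence. This changes $Z^N$ with vanishing probability. Since
$\tau/N\to0$, Lemma~\ref{lem:A3} then gives $Z^N\Longrightarrow Z$.

\medskip\noindent\emph{2.\ and 3.} For $\eta>0$, part \emph1 gives
$A_{\sigma_\eta}/m_0\Longrightarrow H_\eta$ jointly with $Z^N$. By
\eqref{eq:ext} at time $\sigma_\eta$,
\begin{equation}\label{eq:after}
 \Pw\big(A_t-A_{\sigma_\eta}\ge\sqrt\eta\,m_0
 \text{ for some }t<\sigma,\ t\le T\tau\big)\le8\sqrt\eta+o(1).
\end{equation}
Recall that $H_\eta\uparrow H_0$ and $\Pw(H_0\le x)=e^{-2/x}$, so that $H_0$
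has no atoms.

Let $\kappa>0$. By \eqref{R1}, along subsequences
$\tau^{-1}\sum_{1\le u\le t\tau}\rho(p^u)$ converges on $[0,1]$ to a continuous
function $I(t)$, and $I=0$ under \eqref{R2}. By \eqref{eq:lip}, $\Gamma^N$ is
tight with continuous limits. Summing \eqref{eq:delay} and using
$M_{t\tau}/m_0=Z^N(\Gamma^N(t))$, we see that each limit satisfies
\[
 \kappa\,\Gamma(t)=I(t\wedge1)+\int_0^{(t-1)^+}Z(\Gamma(u))\,du.
\]
This determines $\Gamma$ from $Z$ and $I$. Let
$\zeta=\inf\{t:\Gamma(t)\ge H_0\}$. The function $\Gamma$ is deterministic on
$[0,1]$ and strictly increasing on $[1,\zeta+1)$. So almost surely $H_0$ is not
its value on an interval of constancy. By \eqref{eq:after},
$\sigma/\tau\Longrightarrow\zeta$, and the limit of $\sigma_\eta/\tau$ tends to
$\zeta$ as $\eta\downarrow0$. This proves both claims.

Let $\kappa=0$. For $t<1$ we have $G(t\tau)\le\exp(-\theta^{1-t}/C)$. So
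\eqref{eq:rep} and \eqref{eq:X} show that $\Gamma^N(t)-\E[\Gamma^N(t)]\to0$ in
probability. Since $H_0$ has no atoms, \eqref{eq:after} implies
\begin{equation}\label{eq:nohover}
 \lim_{\eta\downarrow0}\limsup_N\Pw(\sigma_\eta\le t\tau<\sigma)=0
 \qquad(t<1).
\end{equation}
On $\{\sigma_\eta>\eps\tau\}$, summing \eqref{eq:delay} over
$(1+\eps/3)\tau<u\le(1+2\eps/3)\tau$ gives
$\kappa_N\Gamma^N(1+\eps)\ge\eps\eta/3-o_\Pw(1)$, so the clock diverges there.
With \eqref{eq:ext} and \eqref{eq:nohover} for $t=\eps$, we obtain
$\sigma\le(1+\eps)\tau$ whp. Now \eqref{eq:nohover} on a finite grid proves
\emph2. Under \eqref{R2}, $\Gamma^N(t)\to0$ for $t<1$, and so $\sigma>t\tau$
whp. This proves \emph3.
\end{proof}

\begin{lemma}\label{lem:click}\
\begin{enumerate}
\item We have $J_\sigma=1$ whp, and the state at time $\sigma$, with loads
reduced by $1$, satisfies \eqref{R2} in probability.
\item Let \eqref{R2} hold and $\eps\in(0,1)$. Given the loads, any $n$
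individuals with load $1$ at time $\sigma$ have a common ancestor at time
$\sigma-\eps\tau$ with conditional probability $1-o_\Pw(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:r0}, $L_0\le2ep^{-r_0}m_0=\theta^{1+o(1)}m_0$. Since
$L_t+U(T\tau-t)M_t$ is a supermartingale,
$\max_{t\le T\tau}L_t\le\theta^{9/8}m_0$ whp. The martingale with increments
$L_{t+1}-pL_t-UM_t$ has predictable variation at most
$\sum_tw_{t+1}(pL_t+UM_t)$, which is at most $\theta^{5/4}m_0^2$ whp. So its
maximal modulus is $o_\Pw(\theta^{2/3}m_0)$. By summation by parts, uniformly
in $t\le T\tau$,
\begin{equation}\label{eq:L}
 L_t=p^tL_0+U\sum_{u<t}p^{t-1-u}M_u+o_\Pw(\theta^{2/3}m_0).
\end{equation}
Also, as $0<H_\eta<H_{\eta/2}$, the bound \eqref{eq:lip} shows for fixed
$\eta>0$ that
\begin{equation}\label{eq:long}
 \sigma_\eta/n_0\text{ and }(\sigma_{\eta/2}-\sigma_\eta)/n_0
 \text{ are bounded away from $0$ in probability.}
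\end{equation}

\noindent\emph{1.} Let $0<\eps<\frac16$. By \eqref{eq:L},
\[
 L_\sigma\ge\eta m_0\theta\,p^{\sigma-\sigma_\eta}(1-p^{\sigma_\eta})
 -o_\Pw(\theta^{2/3}m_0).
\]
With Lemma~\ref{lem:cycle}.2, \eqref{eq:long} and $n_0s\to\infty$, this gives
$L_\sigma\ge\theta^{1-2\eps}m_0$ whp. So $J_\sigma=1$, and the function $\rho$
of the new state is $Y_\sigma(z)/(zL_\sigma)$. By optional stopping,
\[
 \E\Big[\sum_{r=1}^\tau Y_\sigma(p^r);\sigma\le T\tau\Big]
 \le\sum_{u=1}^{(T+1)\tau}Y_0(p^u)=O(\tau m_0).
\]
For $r\le(1-3\eps)\tau$ we have $p^r\ge\theta^{3\eps-1}/C$. So the sum in
\eqref{R2} for the new state and $t=1-3\eps$ is
$O_\Pw(\tau\theta^{-\eps})=o_\Pw(n_0)$.

\medskip\noindent\emph{2.} Given the loads, an individual with load $1$ at time
$t+1$ has a parent with load $0$ with probability $UM_t/(UM_t+pL_t)$. For
$\sigma_\eta\le t<\sigma_{\eta/2}$ we have $M_t\ge\eta m_0/2$. Whp these times
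exceed $r_0-\tau$, so that $L_t\le C\theta M^*$ by \eqref{eq:L}. The above
probability is then at least $s\eta m_0/(CM^*)$. By \eqref{eq:long} and
$n_0s\to\infty$, all $n$ lines have load $0$ at time $\sigma_\eta$ whp. By
Lemma~\ref{lem:cycle},
\[
 \sum_{\sigma-\eps\tau\le t<\sigma_\eta}\frac1{m_t}
 =\sum_{\sigma-\eps\tau\le t<\sigma_\eta}\frac{w_t}{M_t}
 \Longrightarrow\int_{\Gamma(\zeta-\eps)\wedge H_\eta}^{H_\eta}\frac{dx}{Z(x)},
\]
and the largest summand tends to $0$. In the time scale $\int dx/Z(x)$, the
process $\log Z$ is a Brownian motion with drift $-\frac12$, so it needs
infinite time to reach $-\infty$. As $\Gamma(\zeta-\eps)<H_0$, the integral
diverges for $\eta\downarrow0$. Lemma~\ref{lem:A1} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
The law $\Pw^*$ is invariant under the shift by $\sigma$
(Lemma~\ref{lem:A2}). By Lemmas~\ref{lem:R1} and~\ref{lem:click}.1, both
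\eqref{R1} and \eqref{R2} therefore hold in $\Pw^*$-probability. So under
$\Pw^*$, Lemma~\ref{lem:cycle}.3 describes the period up to the next click,
and Lemma~\ref{lem:click}.2 applies to the period ending at time $0$. By
Lemma~\ref{lem:tail}, $\E^*[\sigma]/\tau\to\E[\zeta]<\infty$.

Let $f$ be bounded and continuous, and let $f_u$ be its value at
$(T_{ij}/\tau)$ for a sample from generation $u$. By Lemma~\ref{lem:A2},
\begin{equation}\label{eq:palm}
 \E[f_0]=\frac1{\E^*[\sigma]}\sum_{l\ge0}\E^*[f_{l+\tau};l<\sigma].
\end{equation}
Fix $t>0$ with $\Pw(\zeta=t)=0$, and let $l=\lfloor t\tau\rfloor$ and
$u=l+\tau$. For $\kappa=0$ we may assume $t<1$. We follow the sampled lines on
$\{l<\sigma\}$ through three periods.

First let $d=\lceil\tau/\sqrt{\log\theta}\rceil$ and $t_0=l-d$. Then
$\rho(p^u)\to1$, $G(u-t_0)\to1$ and $G(\tau-d)\log\theta\to0$. Hence
\[
 \sum_{r=t_0}^uw_rG(u-r)\le A_{l+d}-A_{t_0-1}+G(\tau-d)A_u=o_\Pw(m_0),
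\]
where we used Lemma~\ref{lem:cycle}.3. By \eqref{eq:delay} and \eqref{eq:X},
$Y_u(1)/m_0$ converges to $Z(\Gamma(t))$, which is positive on $\{t<\zeta\}$.
Lemma~\ref{lem:anc} shows that, up to an event of vanishing probability, the
ancestors at time $t_0$ are distinct members of the best class. Note that
$(u-t_0)/\tau\to1$.

Second, from time $t_0$ back to time $0$ the lines stay in the best class. On
$\{l<\sigma\}$, Lemma~\ref{lem:cycle} gives
$\sum_{0\le r\le x\tau}1/m_r\Longrightarrow\Lambda(x)$ uniformly in $x\le t$,
and the largest summand tends to $0$. (The term $r=0$ is negligible, since the
proof of Lemma~\ref{lem:click}.1 gives
$m_\sigma=L_\sigma/w_\sigma\to\infty$.) By Lemma~\ref{lem:A1}, the partition
at time $(t-r)\tau$ is in the limit that of an independent Kingman coalescent
at time $\Lambda(t)-\Lambda(t-r)$.

Third, by Lemma~\ref{lem:click}.2, the lines that remain at time $0$ all merge
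within $\eps\tau$ further generations whp, for every $\eps>0$.

Thus the $l$th summand of \eqref{eq:palm} converges to the expectation, on
$\{t<\zeta\}$, of $f$ at the array of Definition~\ref{def:coal} with
$(\Lambda,t)$ in place of $(\widehat\Lambda,V)$. Lemma~\ref{lem:tail} allows
dominated convergence in $t$, and the theorem follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:king}}

\begin{proof}
\emph{1.} By \eqref{eq:v}, $vn_0\to0$. So whp there is no click in a given
period of length $O(n_0)$. Since $h_{2\tau}\to0$, the bound \eqref{eq:doom}
forces $S_{2\tau}=o_\Pw(m_0)$. In particular, some $r\in(\tau,2\tau]$ has
$\rho(p^r)=o_\Pw(\kappa_N)$. With $u=\lceil\sqrt{\kappa_N}\,\tau\rceil=o(n_0)$,
\eqref{eq:rho} now gives
\begin{equation}\label{eq:flat}
 \sum_{r\ge1}|\rho(p^r)-1|=o_\Pw(n_0),\qquad\rho(p^u)=1+o_\Pw(1).
\end{equation}

We claim that for each $t>0$
\begin{equation}\label{eq:harm}
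 \sum_{1\le r\le tn_0}1/m_r\longrightarrow t\quad\text{in probability.}
\end{equation}
Fix a small $\eps>0$ and let $R=\lfloor\eps n_0\rfloor$. By \eqref{eq:flat},
$|S_R/m_0-\eps|\le\eps^2$ whp. Let $E$ be the intersection of this event with
$\{A_R\le\sqrt\eps\,m_0,\ \min_{r\le R}M_r>m_0/2\}$. Apply Lemma~\ref{lem:h}
with $\alpha=\sqrt\eps\,m_0$ to $M$ and to \eqref{eq:clockmart}. Together with
Doob's inequality, it gives $\Pw(E^c)\le C\eps^{3/2}+o(1)$ and
\[
 \E\big[|A_R/m_0-\eps|;E\big]\le C\eps^{5/4},\qquad
 \E\Big[\max_{r\le R}|M_r/m_0-1|;E\Big]\le C\eps^{1/4}.
\]
As $1/m_r=w_r/M_r$ on $E$, we obtain
$\E[|\sum_{r=1}^R1/m_r-\eps|;E]\le C\eps^{5/4}$. Adding $\lfloor t/\eps\rfloor$
or $\lceil t/\eps\rceil+1$ such blocks, and letting $N\to\infty$ and then
$\eps\downarrow0$, proves \eqref{eq:harm}. By monotonicity the convergence is
locally uniform, so the largest summand tends to $0$. By stationarity,
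$m_0\to\infty$ in probability.

By \eqref{eq:flat}, $1+A_u=o_\Pw(m_0)$, and Lemma~\ref{lem:h} gives
$Y_u(1)\ge m_0/3$ whp. Lemma~\ref{lem:anc} with $t_0=0$ shows that whp the
ancestors of the sample $u$ generations ago are distinct members of the best
class. Now stationarity, \eqref{eq:harm} and Lemma~\ref{lem:A1} prove the
assertion.

\medskip\noindent\emph{2.} Let $\theta\ge\theta_0>0$. Write $\bar K_t$ for the
mean load and $\omega=N^{-1}\sum_i(K_0(i)-\bar K_0)^+$. The function
$\psi(x)=\log\big(N^{-1}\sum_ie^{-x(K_0(i)-\bar K_0)}\big)$ is convex with
$\psi(0)=0$, and $0\le v=\E[\bar K_1-\bar K_0]=U-\E[\psi'(a)]$. By Jensen's
inequality, $e^{\psi(a)}\ge e^{a\omega}-a\omega$. Since
$\log(e^y-y)\ge\min\{y^2,y\}/3$ for $y\ge0$, we get
$\psi'(a)\ge\psi(a)/a\ge a(\omega-1)/3$. Hence $\E[\omega]\le1+3\theta$.

Let $R=\lfloor\eps n_0\rfloor$ and $y=aR\le C\eps$, so that $UR\le\theta y$.
By exchangeability we may sample the individuals $1,\dots,n$ of generation
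$R$. Selection does not increase the mean of an increasing function of the
load. As $v\ge0$, it follows for $t<R$ that
\[
 \E[(\bar K_t-K_R(i))^+]\le\E[(K_R(i)-\bar K_t)^+]\le\E[\omega]+UR.
\]
Thus $\Xi_i=a\sum_{0\le t<R}(\bar K_t-K_R(i))^+$ satisfies
$\Pw(\Xi_i>\theta/8)\le C\eps$ for $\eps\le1$.

On $\{T_{12}=r\}$ with $r\le R$, consider the $2r$ parent--child steps from the
common ancestor to the individuals $1$ and $2$. Let $\xi$ be the number of
mutations in these steps, and let $W$ be the product of $Np^{K_t(j)}/P_t(p)$
over their parents $j$. For a fixed pair of paths, successive conditioning
shows that its indicator times $W^{-1}e^{y\xi}$ has expectation
$N^{-2r}e^{2Ur(e^y-1)}$. There are at most $N^{2r-1}$ pairs of paths, so
\[
 \E[W^{-1}e^{y\xi};T_{12}=r]\le N^{-1}e^{2\theta y(e^y-1)}.
\]
Since $P_t(p)/N\ge p^{\bar K_t}$, we have $\log W\le\Xi_1+\Xi_2+y\xi$. For
small $\eps$ this gives
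\[
 \Pw(T_{12}\le R,\ \Xi_1\vee\Xi_2\le\theta/8)
 \le\frac RNe^{\theta/4+2\theta y(e^y-1)}\le\eps e^{-\theta_0/2}.
\]
With $x=\binom n2\eps$ we conclude that
$\Pw(\min_{i<j}T_{ij}\le\eps n_0)\le xe^{-\theta_0/2}+Cn\eps$. For Kingman's
coalescent this probability is $1-e^{-x}$. If $x$ is small and fixed, the
latter exceeds our bound for all large $n$.
\end{proof}

\appendix

\section{Standard Tools}\label{S:app}

\begin{lemma}\label{lem:A1}
Suppose that in step $r=1,\dots,R$ each of at most $n$ ancestral lines chooses
one of $N_r$ parents, uniformly and independently. There is a coupling with
Kingman's coalescent under which, with probability at least
$1-C_n\sum_rN_r^{-2}$, the partition after each step $l$ is that of the
coalescent at time $\sum_{r\le l}1/N_r$.
\end{lemma}

\begin{proof}
The transition matrix of step $r$ and that of the coalescent over time $1/N_r$
differ by $O(N_r^{-2})$; see \cite{King}.
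\end{proof}

\begin{lemma}[\citealp{Kac}]\label{lem:A2}
Let $(E_t,f_t)_{t\in\mathbb Z}$ be a stationary sequence of events and bounded
random variables, such that almost surely $E_t$ occurs for some $t\ge1$. Let
$\sigma$ be the first such $t$ and $\Pw^*=\Pw(\,\cdot\,|E_0)$. Then $\Pw^*$ is
invariant under the shift by $\sigma$, $\Pw(E_0)=1/\E^*[\sigma]$, and
$\E[f_0]=\E^*[\sum_{t=0}^{\sigma-1}f_t]/\E^*[\sigma]$.
\end{lemma}

\begin{lemma}[{\citealp[Theorem 7.4.1]{EK}}]\label{lem:A3}
Let $Z^N$ be non-negative, locally square-integrable martingales with
$Z^N(0)=1$. Suppose that, for each $K$, the following holds up to time $K$ or
the first passage of $Z^N$ above $K$, whichever comes first. The largest
squared jump of $Z^N$ and the largest jump of $\langle Z^N\rangle$ tend to $0$
in mean, and $\langle Z^N\rangle(x)-\int_0^xZ^N(y)\,dy\to0$ uniformly in
probability. Then $Z^N$ converges in distribution to the Feller diffusion $Z$.
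\end{lemma}

\begin{thebibliography}{}

\bibitem[arXiv:2612.20457, 2026]{Rate}
arXiv:2612.20457 (2026). The rate of Muller's ratchet: existence and
stationary distribution. Preprint.

\bibitem[Audiffren and Pardoux, 2013]{AP}
Audiffren, J. and Pardoux, E. (2013). Muller's ratchet clicks in finite time.
{\em Stoch. Proc. Appl.}, 123:2370--2397.

\bibitem[Charlesworth et~al., 1993]{CMC}
Charlesworth, B., Morgan, M.~T., and Charlesworth, D. (1993). The effect of
deleterious mutations on neutral molecular variation. {\em Genetics},
134:1289--1303.

\bibitem[Cvijovi\'c et~al., 2018]{CGD}
Cvijovi\'c, I., Good, B.~H., and Desai, M.~M. (2018). The effect of strong
purifying selection on genetic diversity. {\em Genetics}, 209:1235--1278.

\bibitem[Etheridge et~al., 2009]{EPW}
Etheridge, A., Pfaffelhuber, P., and Wakolbinger, A. (2009). How often does
the ratchet click? Facts, heuristics, asymptotics. In {\em Trends in
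Stochastic Analysis}. Cambridge University Press. arXiv:0709.2775.

\bibitem[Ethier and Kurtz, 1986]{EK}
Ethier, S.~N. and Kurtz, T.~G. (1986). {\em Markov Processes:
Characterization and Convergence}. Wiley.

\bibitem[Good et~al., 2013]{GWND}
Good, B.~H., Walczak, A.~M., Neher, R.~A., and Desai, M.~M. (2013).
Interference limits resolution of selection pressures from linked neutral
diversity. arXiv:1306.1215.

\bibitem[Gordo et~al., 2002]{GNC}
Gordo, I., Navarro, A., and Charlesworth, B. (2002). Muller's ratchet and the
pattern of variation at a neutral locus. {\em Genetics}, 161:835--848.

\bibitem[Haigh, 1978]{Haigh}
Haigh, J. (1978). The accumulation of deleterious genes in a population --
Muller's ratchet. {\em Theor. Popul. Biol.}, 14:251--267.

\bibitem[Heinzel et~al., 2026]{HPW}
Heinzel, C.~S., Pfaffelhuber, P., and Wakolbinger, A. (2026). A small noise
approximation for Muller's ratchet. arXiv:2606.15842.

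\bibitem[Hermann and Pfaffelhuber, 2020]{HP}
Hermann, F. and Pfaffelhuber, P. (2020). Markov branching processes with
disasters: extinction, survival and duality to $p$-jump processes.
{\em Stoch. Proc. Appl.}, 130:2488--2518.

\bibitem[Hudson and Kaplan, 1994]{HK}
Hudson, R.~R. and Kaplan, N.~L. (1994). Gene trees with background selection.
In {\em Non-Neutral Evolution}. Chapman \& Hall.

\bibitem[Igelbrink et~al., 2025]{ISW}
Igelbrink, J.~L., Smadi, C., and Wakolbinger, A. (2025). The tournament
ratchet's clicktime process, and metastability in a Moran model.
arXiv:2512.24779.

\bibitem[Kac, 1947]{Kac}
Kac, M. (1947). On the notion of recurrence in discrete stochastic processes.
{\em Bull. Amer. Math. Soc.}, 53:1002--1010.

\bibitem[Kingman, 1982]{King}
Kingman, J.~F.~C. (1982). On the genealogy of large populations.
{\em J. Appl. Probab.}, 19A:27--43.

\bibitem[Maia et~al., 2003]{MBF}
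Maia, L.~P., Botelho, D.~F., and Fontanari, J.~F. (2003). Analytical solution
of the evolution dynamics on a multiplicative-fitness landscape.
{\em J. Math. Biol.}, 47:453--456.

\bibitem[Neher and Hallatschek, 2013]{NH}
Neher, R.~A. and Hallatschek, O. (2013). Genealogies of rapidly adapting
populations. {\em Proc. Natl. Acad. Sci. USA}, 110:437--442.

\bibitem[Neher and Shraiman, 2012]{NS}
Neher, R.~A. and Shraiman, B.~I. (2012). Fluctuations of fitness
distributions and the rate of Muller's ratchet. {\em Genetics},
191:1283--1293.

\bibitem[Nicolaisen and Desai, 2012]{ND}
Nicolaisen, L.~E. and Desai, M.~M. (2012). Distortions in genealogies due to
purifying selection. {\em Mol. Biol. Evol.}, 29:3589--3600.

\bibitem[Sj\"odin et~al., 2005]{SKKLN}
Sj\"odin, P., Kaj, I., Krone, S., Lascoux, M., and Nordborg, M. (2005). On
the meaning and existence of an effective population size. {\em Genetics},
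169:1061--1070.

\bibitem[Walczak et~al., 2012]{WNPD}
Walczak, A.~M., Nicolaisen, L.~E., Plotkin, J.~B., and Desai, M.~M. (2012).
The structure of genealogies in the presence of purifying selection: a
fitness-class coalescent. {\em Genetics}, 190:753--779.

\end{thebibliography}

\end{document}
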